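\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem*{theor*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\PP}{\mathbb P}
\newcommand{\mon}[1]{\mathcal V(#1)}
\DeclareMathOperator{\rL}{L}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Modules over the regular algebra of a poset]{Finitely presented modules over the regular algebra of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field and $\PP$ a finite poset. Ara constructed a
$K$-algebra $Q_K(\PP)$ and proved that it is von Neumann regular, and
that its monoid of finitely generated projective modules has the
presentation $\langle \PP\mid p=p+q \text{ for } q<p\rangle$. We give
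a short elementary proof of this theorem. An elimination argument
shows that each finitely presented module is a direct sum of copies of
the projective modules attached to the points of $\PP$, and a
dimension count decides when two such sums are isomorphic.
\end{abstract}

\maketitle

\section*{Introduction}

Take the algebra $K\langle x,y: yx=1\rangle$ studied by Jacobson
\cite{Jacobson}, and formally invert the polynomials in $x$ with
nonzero constant term. The resulting algebra $T$ is von Neumann
regular, for the following reason. Given $a\in T$, right
multiplication by a high power of $x$ removes all occurrences of $y$,
so that $ax^N$ lies in the local ring $K[x]_{(x)}$ and is either zero
or left invertible. It only remains to deal with the action of $a$ on
a complement of $x^NT$ in $T$, and this complement is a much smaller
module, the direct sum of $N$ copies of the simple module $(1-xy)T$.

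Our aim is to show that this observation, combined with an induction
over the poset, proves the main theorem of Ara's paper \cite{Ara} on
the regular algebra of a poset.

That theorem belongs to the study of the \emph{realization problem}
of Goodearl \cite{Goodearl}. For a ring $R$, write $\mon R$ for the
monoid of isomorphism classes of finitely generated projective
$R$-modules. When $R$ is von Neumann regular, $\mon R$ is a conical
refinement monoid, and one asks which conical refinement monoids occur
in this way. Ara and Brustenga \cite{AB} realized the monoids of
quivers. These do not include $\langle p,a,b\mid p=p+a=p+b\rangle$, as
was shown in \cite{APW}, and the algebras $Q_K(\PP)$ were introduced
in order to realize monoids of this kind. The terminology in the
statement is recalled in Section~\ref{sect:prelim}, and the algebra in
Definition~\ref{defi:Q}.

\begin{theor*}[{Ara \cite[Theorem 2.3]{Ara}}]
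Let $K$ be a field, let $M$ be a finitely generated primitive monoid
whose primes are all free, and let $\PP$ be the finite poset of its
primes. The algebra $Q_K(\PP)$ is von Neumann regular, and the natural
map $\psi\colon M\to\mon{Q_K(\PP)}$ is a monoid isomorphism.
\end{theor*}

The proof in \cite{Ara} starts from quiver algebras over chains of
fields, relying on \cite{AB}, and assembles $Q_K(\PP)$ from them by
pullbacks and by ring-theoretic versions of pushouts of monoids.
Following $\mathcal V$ through these operations takes a $K_1$-criterion
for pullbacks of separative exchange rings, as well as Morita theory
for rings with local units. Ara, Bosa and Pardo \cite{ABP} developed
the same scheme, with the building blocks of \cite{AraFields}, to
realize all finitely generated conical refinement monoids, and their
methods have recently been extended to countable super adaptable
monoids in \cite{ABCPV}. We do not reprove those more general results.

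Here we work inside the single algebra $Q_K(\PP)$, and use only its
defining relations. The main point is to describe all finitely
presented modules at once. This makes an induction possible, and it
gives regularity and the surjectivity of $\psi$ together. No theory of
quiver algebras, $K$-theory, cancellation theorem or normal form is
needed. The one result we quote is Pierce's presentation of primitive
monoids, which serves, as in \cite{Ara}, to pass from $M$ to $\PP$ and
to define $\psi$.

Several ingredients have earlier counterparts. Removing the barred
generators by multiplying on the right, and then simplifying from the
left, is the pattern of the reduction theorem for Leavitt path
algebras \cite[Proposition 3.1]{AMMS}. The multipliers in
Lemma~\ref{lem:pivot} already appear in the proofs of \cite[Lemmas
2.11 and 2.13]{Ara}, where they detect nonzero elements; we keep track
of their kernels and use them for elimination. The subring $B$ of
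Section~\ref{sect:coker} is an analogue of the algebra of rational
series of \cite{AB}. The modules in Proposition~\ref{prop:rep} are
power series variants of the Toeplitz representation of \cite[Theorem
2.14]{Ara}, and their dimensions give the usual numerical invariants
of a primitive monoid, see \cite[Section 5]{Brookfield}.

The paper is organized as follows. Section~\ref{sect:prelim} fixes
terminology. In Section~\ref{sect:algebras} we recall the algebra and
construct one representation of it for each point of $\PP$.
Section~\ref{sect:coker} carries out the elimination, and the theorem
is deduced in Section~\ref{sect:proof}.

\section{Preliminary definitions}
\label{sect:prelim}

Monoids are abelian. A unital ring $R$ is \emph{von Neumann regular}
if $a\in aRa$ for all $a\in R$. We form $\mon R$ with right modules,
addition being given by direct sum. The side does not matter, since
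the duality $\operatorname{Hom}_R(-,R)$ identifies the two versions
and takes $eR$ to $Re$ for each idempotent $e$.

In a monoid $M$, write $a\le b$ if $b\in a+M$. An element $p\nleq 0$
is \emph{prime} if $p\le a+b$ forces $p\le a$ or $p\le b$. The monoid
has \emph{refinement} if, whenever $a_1+a_2=b_1+b_2$, there is a
$2\times2$ matrix over $M$ with row sums $a_1,a_2$ and column sums
$b_1,b_2$. It is \emph{primitive} if it has refinement, is generated
by its primes, and $\le$ is antisymmetric. A prime $p$ of a primitive
monoid is \emph{free} if $2p\ne p$.

For a poset $\PP$, put
\[
M(\PP)=\langle\, \PP\mid p=p+q \text{ whenever } q<p\,\rangle .
\]
By \cite[Proposition 3.5.2]{Pierce}, a primitive monoid $M$ is
presented by its set $\PP$ of primes, together with those relations
$p=p+q$, with $p,q\in\PP$, which hold in $M$. For distinct primes,
$p=p+q$ is equivalent to $q<p$: if $p=q+z$, then $p\nleq q$, so
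$p\le z$ and hence $z=p$. Thus $M=M(\PP)$ when all primes are free,
and from now on we may work with an arbitrary finite poset $\PP$.

We write $\rL(p)$ for the set of \emph{lower covers} of $p\in\PP$,
that is, the maximal elements of $\{q\in\PP:q<p\}$.

\section{The algebras $Q_K(\PP)$}
\label{sect:algebras}

Fix a field $K$ and a finite poset $\PP$, and let
$L=K(t_1,t_2,\dots)$ be the rational function field in countably many
variables. For $p\in\PP$, consider the commutative polynomial ring
\[
R_p=L[x_{p,q}:q\in\rL(p)],
\]
and let $\Sigma(p)$ be the multiplicative set of nonzero polynomials
in $R_p$ which are divisible by none of the variables $x_{p,q}$. Fix
also an enumeration $q_1,\dots,q_n$ of each set $\rL(p)$. For $q=q_j$,
define a $K$-algebra homomorphism $\theta_{p,q}\colon R_p\to L[x]$ by
\[
\theta_{p,q}(t_i)=t_{i+n-1},\qquad
\theta_{p,q}(x_{p,q_\ell})=
\begin{cases}
t_\ell &\text{if } \ell<j,\\
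x &\text{if } \ell=j,\\
t_{\ell-1} &\text{if } \ell>j.
\end{cases}
\]
The following is \cite[Definition 2.1]{Ara}, written as a
presentation.

\begin{defi}
\label{defi:Q}
The unital $K$-algebra $Q=Q_K(\PP)$ is obtained by adjoining to $L$
elements $e(p)$, $e(p,q)$, $\alpha_{p,q}$, $\beta_{p,q}$,
$\ol\alpha_{p,q}$, $\ol\beta_{p,q}$, for $p\in\PP$ and $q\in\rL(p)$,
and the inverses required in (R5), subject to the relations below. In
them, $s$ ranges over $\rL(p)\setminus\{q\}$.
\begin{enumerate}
\item[(R1)] The $e(p)$ are orthogonal idempotents with sum $1$. For
each $p$, the $e(p,q)$ are orthogonal idempotents in $e(p)Qe(p)$. The
elements of $L$ commute with all $e(p)$, $e(p,q)$ and $\alpha_{p,q}$.
\item[(R2)] $\alpha_{p,q}e(p)=\alpha_{p,q}=(e(p)-e(p,q))\alpha_{p,q}$,
and $\alpha_{p,s}$ commutes with $\alpha_{p,q}$ and with $e(p,q)$.
\item[(R3)] $e(p,q)\beta_{p,q}=\beta_{p,q}=\beta_{p,q}e(q)$, and
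\[
\lambda\beta_{p,q}=\beta_{p,q}\theta_{p,q}(\lambda)\quad(\lambda\in L),
\qquad
\alpha_{p,s}\beta_{p,q}=\beta_{p,q}\theta_{p,q}(x_{p,s}).
\]
\item[(R4)] $\ol\alpha_{p,q}\in e(p)Qe(p)$,
$\ol\beta_{p,q}\in e(q)Qe(p)$, and
\begin{gather*}
\ol\alpha_{p,q}\alpha_{p,q}=e(p),\qquad
\ol\beta_{p,q}\beta_{p,q}=e(q),\qquad
\ol\alpha_{p,q}\beta_{p,q}=0=\ol\beta_{p,q}\alpha_{p,q},\\
\alpha_{p,q}\ol\alpha_{p,q}+\beta_{p,q}\ol\beta_{p,q}=e(p).
\end{gather*}
\item[(R5)] For $f\in\Sigma(p)$, the element $f(\alpha)$ is invertible
in $e(p)Qe(p)$. Here $f\mapsto f(\alpha)$ is the homomorphism
$R_p\to e(p)Qe(p)$ given by $\lambda\mapsto\lambda e(p)$ and
$x_{p,q}\mapsto\alpha_{p,q}$.
\end{enumerate}
\end{defi}

In the notation of \cite{Ara}, relations (R1)--(R3) define the algebra
$\mathcal A$, while (R4) and (R5) express the universal localization
at $\Sigma_1$ and $\Sigma$ respectively.

Multiplying the last identity of (R4) on the left by $e(p,q)$ gives
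$e(p,q)=\beta_{p,q}\ol\beta_{p,q}$. Moreover, (R4) says that left
multiplication by the row $(\alpha_{p,q},\beta_{p,q})$ is an
isomorphism
\begin{equation}
\label{eq:iso}
e(p)Q\oplus e(q)Q\longrightarrow e(p)Q,
\end{equation}
whose inverse has components $\ol\alpha_{p,q}$ and $\ol\beta_{p,q}$.
Following a chain of covers, we get $e(p)Q\oplus e(q)Q\cong e(p)Q$ for
all $q<p$. So there is a monoid homomorphism
$\psi\colon M(\PP)\to\mon Q$ with $\psi(p)=[e(p)Q]$; this is the
natural map of the introduction.

Call a right $Q$-module \emph{standard} if it is isomorphic to a
finite, possibly empty, direct sum of modules of the form $e(p)Q$,
repetitions being allowed. By Section~\ref{sect:prelim}, the theorem
in the introduction is contained in the following statement, which is
proved in Section~\ref{sect:proof}.

\begin{theor}
\label{main}
For every field $K$ and every finite poset $\PP$, all finitely
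presented right $Q_K(\PP)$-modules are standard, the ring $Q_K(\PP)$
is von Neumann regular, and $\psi\colon M(\PP)\to\mon{Q_K(\PP)}$ is an
isomorphism.
\end{theor}

We first record how polynomials move past the elements $\beta_{p,q}$.

\begin{lem}
\label{lem:theta}
Let $q\in\rL(p)$ and $f\in R_p$, and write
$\theta_{p,q}(f)=\sum_i\lambda_ix^i$ with $\lambda_i\in L$. Then
\[
f(\alpha)\beta_{p,q}=\sum_i\alpha_{p,q}^i\beta_{p,q}\lambda_i .
\]
If $f\in\Sigma(p)$, then $\lambda_0\ne0$.
\end{lem}

\begin{proof}
Write $f=\sum_i x_{p,q}^if_i$ with $f_i\in L[x_{p,s}:s\ne q]$. Then
$\lambda_i=\theta_{p,q}(f_i)$, and
$f_i(\alpha)\beta_{p,q}=\beta_{p,q}\lambda_i$ by (R3). With
$n=|\rL(p)|$, the elements $t_1,\dots,t_{n-1}$ are algebraically
independent over $\theta_{p,q}(L)=K(t_n,t_{n+1},\dots)$, so
$\theta_{p,q}$ is injective on $L[x_{p,s}:s\ne q]$. If
$f\in\Sigma(p)$, then $f_0\neq0$, and therefore $\lambda_0\ne0$.
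\end{proof}

\begin{exem}
For $\langle p,a,b\mid p=p+a=p+b\rangle$ we have $\rL(p)=\{a,b\}$. The
polynomial $x_{p,a}+x_{p,b}$ belongs to $\Sigma(p)$ although it has no
constant term. Its image under both $\theta_{p,a}$ and $\theta_{p,b}$
is $t_1+x$, which is a unit of $L[[x]]$.
\end{exem}

The next result will give the injectivity of $\psi$.

\begin{prop}
\label{prop:rep}
For each $p\in\PP$ there is a monoid homomorphism
$\delta_p\colon\mon Q\to\{0,1,2,\dots,\infty\}$ such that
\[
\delta_p([e(r)Q])=
\begin{cases}
1&\text{if } r=p,\\
\infty&\text{if } r>p,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Let $F$ be the field of fractions of $R_p$. Working upwards in $\PP$,
we define for each $r$ an $F$-vector space $V(r)$ and a $K$-algebra
homomorphism $R_r\to\End_F(V(r))$. Through the latter, $V(r)$ becomes
in particular an $L$-module. Put $V(p)=F$, with $R_p$ acting by
multiplication. For $r\ne p$, put
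\[
V(r)=\bigoplus_{q\in\rL(r)}V(q)[[x]],
\]
with $F$ acting on coefficients. The $L$-module structure already
defined on $V(q)$ makes $V(q)[[x]]$ an $L[[x]]$-module, and we let
$R_r$ act on this summand through $\theta_{r,q}$. By induction,
$V(r)=0$ unless $r\ge p$, and $\dim_FV(r)$ is infinite for $r>p$.

We make $V=\bigoplus_rV(r)$ into a left $Q$-module. The action of $L$
has been given, and $e(r)$ acts as the projection onto $V(r)$. The
remaining operators are defined on one space $V(r)$ or $V(q)$, and are
zero on the others. Let $\alpha_{r,q}$ act on $V(r)$ as $x_{r,q}$. Let
$\beta_{p,q}$ and $e(p,q)$ act as zero. For $r\ne p$, let
$\beta_{r,q}$ embed $V(q)$ as the constant series in the $q$-th
summand of $V(r)$, and let $e(r,q)$ be the projection of $V(r)$ which
keeps only the constant term of the $q$-th component.

The relations indexed by $p$ hold, with $\ol\alpha_{p,q}$ acting as
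$x_{p,q}^{-1}$ and $\ol\beta_{p,q}$ as zero, because $F$ is a field
and $V(q)=0$ for $q\in\rL(p)$. Let $r\ne p$. On the $q$-th summand of
$V(r)$, the element $\alpha_{r,q}$ acts as $x$, whereas $\lambda\in L$
and $\alpha_{r,s}$, for $s\ne q$, act as the constants
$\theta_{r,q}(\lambda)$ and $\theta_{r,q}(x_{r,s})$. This gives
(R1)--(R3). On each of the other summands $\alpha_{r,q}$ acts as a
nonzero constant, so that
\[
(\alpha_{r,q},\beta_{r,q})\colon V(r)\oplus V(q)\longrightarrow V(r)
\]
is bijective. Taking the components of its inverse as
$\ol\alpha_{r,q}$ and $\ol\beta_{r,q}$, we obtain (R4). Finally (R5)
holds since, by Lemma~\ref{lem:theta}, $\theta_{r,q}(f)$ is a unit of
$L[[x]]$ for every $f\in\Sigma(r)$.

All these operators are $F$-linear, so we may set
$\delta_p([X])=\dim_F(X\otimes_QV)$, writing $\infty$ for any infinite
dimension. Since $e(r)Q\otimes_QV\cong V(r)$, this map has the
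required values.
\end{proof}

\section{Cokernels}
\label{sect:coker}

In this section we show that a homomorphism between standard modules
has a standard cokernel. Two lemmas prepare the elimination. The first
moves the entries of a column into a subring $B$, and the second shows
that any nonzero entry in $B$ can be used as a pivot.

For $p\in\PP$, put
\[
D_p=\{g(\alpha)f(\alpha)^{-1}: g\in R_p,\ f\in\Sigma(p)\},
\qquad
w_p=\prod_{q\in\rL(p)}\alpha_{p,q}\in D_p,
\]
where $w_p=e(p)$ if $p$ is minimal. Note that $D_p$ is a commutative
subring of $e(p)Qe(p)$. Let $B$ be the subring of $Q$ generated by all
the $D_p$ and all the $\beta_{p,q}$. It contains $L$, and since
$e(p,q)=\beta_{p,q}\ol\beta_{p,q}$, the ring $Q$ is generated by $B$
and the elements $\ol\alpha_{p,q}$, $\ol\beta_{p,q}$.

Every element of $B$ is a sum of products
$d_0\beta_{p_0,p_1}d_1\cdots\beta_{p_{k-1},p_k}d_k$, where $k\ge0$,
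$p_{i+1}\in\rL(p_i)$ and $d_i\in D_{p_i}$. Writing
$B_{r,p}=e(r)Be(p)$, we therefore have
\begin{equation}
\label{eq:B}
B_{p,p}=D_p,\qquad
B_{r,p}=\sum_{s\in\rL(r)}D_r\beta_{r,s}B_{s,p}\quad(r\ne p).
\end{equation}
If $q,s\in\rL(r)$ are distinct and $d\in D_r$, then (R3) gives
$\alpha_{r,q}^kd\beta_{r,s}=d\beta_{r,s}t^k$, where
$t=\theta_{r,s}(x_{r,q})\in L^\times$. Hence
\begin{equation}
\label{eq:div}
D_r\beta_{r,s}\subseteq\alpha_{r,q}^kB
\qquad (q,s\in\rL(r),\ q\ne s,\ k\ge1).
\end{equation}

\begin{lem}
\label{lem:clear}
If $y\in Q$ and $p\in\PP$, then $yw_p^N\in B$ for all sufficiently
large $N$.
\end{lem}

\begin{proof}
Let $r\in\PP$ and $q\in\rL(r)$, and consider the right ideal
$J=\alpha_{r,q}B+\beta_{r,q}B$ of $B$. We claim that
$B_{r,p}w_p\subseteq J$.

For $r=p$ this holds because $D_pw_p\subseteq\alpha_{p,q}D_p$. For
$r\ne p$ it suffices, by \eqref{eq:B} and \eqref{eq:div}, to show that
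$d\beta_{r,q}\in J$ for each $d=g(\alpha)f(\alpha)^{-1}\in D_r$. Let
$\lambda$ and $\mu$ be the constant terms of $\theta_{r,q}(f)$ and
$\theta_{r,q}(g)$. Since $d$ commutes with $\alpha_{r,q}$,
Lemma~\ref{lem:theta} yields
\[
d\beta_{r,q}\lambda\equiv df(\alpha)\beta_{r,q}
=g(\alpha)\beta_{r,q}\equiv\beta_{r,q}\mu \pmod{\alpha_{r,q}B}.
\]
As $\lambda\ne0$, the claim follows.

By (R4), both $\ol\alpha_{r,q}J$ and $\ol\beta_{r,q}J$ lie in $B$. The
claim therefore gives $\ol\alpha_{r,q}Bw_p\subseteq B$ and
$\ol\beta_{r,q}Bw_p\subseteq B$. Now the set
\[
\{y\in Q: yBw_p^N\subseteq B\text{ for all sufficiently large }N\}
\]
is a subring of $Q$. It contains $B$ and all the $\ol\alpha_{r,q}$ and
$\ol\beta_{r,q}$, so it is the whole of $Q$.
\end{proof}

Say that $u\in e(p)Qe(r)$ is \emph{admissible} if the map
$e(r)Q\to e(p)Q$ of left multiplication by $u$ is surjective and its
kernel, denoted $\ker u$, is standard. Units of $e(p)Qe(p)$ are
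admissible, and so are $\ol\alpha_{p,q}$ and $\ol\beta_{p,q}$, by
\eqref{eq:iso}. A composite $uv$ of admissible maps is admissible,
because $v$ splits and so $\ker(uv)\cong\ker u\oplus\ker v$.

\begin{lem}
\label{lem:pivot}
For every nonzero $b\in B_{r,p}$ there is an admissible
$u\in e(p)Qe(r)$ such that $ub=e(p)$.
\end{lem}

\begin{proof}
We fix $p$ and use induction on $r\in\PP$. Suppose that $r=p$, so that
$b\in D_p$. Each nonzero polynomial in $R_p$ is a monomial times an
element of $\Sigma(p)$. Thus $b=\alpha_{p,s_1}\cdots\alpha_{p,s_k}c$,
where $k\ge0$ and $c$ is a unit of $D_p$, and we take
$u=c^{-1}\ol\alpha_{p,s_k}\cdots\ol\alpha_{p,s_1}$.

Suppose that $r\ne p$. Express $b$ as in \eqref{eq:B}, and let
$f\in\Sigma(r)$ be a common denominator for the coefficients from
$D_r$. By Lemma~\ref{lem:theta}, we get a finite sum
\[
f(\alpha)b=\sum_{s\in\rL(r)}\sum_{j\ge0}
\alpha_{r,s}^j\beta_{r,s}b_{s,j},\qquad b_{s,j}\in B_{s,p}.
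\]
Since $f(\alpha)b\ne0$, some $b_{q,i}$ is nonzero. The element
$\ol\beta_{r,q}\ol\alpha_{r,q}^{\,i}$ annihilates
$\alpha_{r,q}^{i+1}B$, which contains the terms with $s=q$, $j>i$ and,
by \eqref{eq:div}, all terms with $s\ne q$. It also annihilates the
terms with $s=q$, $j<i$, because $\ol\alpha_{r,q}\beta_{r,q}=0$. Hence
the admissible element $v=\ol\beta_{r,q}\ol\alpha_{r,q}^{\,i}f(\alpha)$
satisfies $vb=b_{q,i}$. As $q<r$, there is by induction an admissible
$u'$ with $u'b_{q,i}=e(p)$, and we take $u=u'v$.
\end{proof}

\begin{prop}
\label{prop:coker}
The cokernel of any homomorphism between standard $Q$-modules is
standard.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the class of modules $Y$ such that every
homomorphism from $Y$ to a standard module has a standard cokernel.
This class is closed under finite direct sums, since the images of the
summands can be factored out one after another. So it is enough to
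prove that $e(p)Q\in\mathcal C$ for each $p\in\PP$, and we may assume
inductively that $e(q)Q\in\mathcal C$ for all $q<p$.

A homomorphism
\[
\varphi\colon e(p)Q\longrightarrow X=e(r_1)Q\oplus\dots\oplus e(r_n)Q
\]
is left multiplication by a column with entries $y_i\in e(r_i)Qe(p)$.
By Lemma~\ref{lem:clear} there is $N\ge1$ such that
$b_i=y_iw_p^N\in B_{r_i,p}$ for all $i$.

We first show that $X'=X/\varphi(w_p^NQ)$ is standard. This module is
the cokernel of the map $e(p)Q\to X$ given by
$z\mapsto(b_1z,\dots,b_nz)$. If all the $b_i$ vanish, then $X'=X$.
Otherwise we may suppose that $b_1\ne0$, and Lemma~\ref{lem:pivot}
provides an admissible $u$ with $ub_1=e(p)$. The map in question then
has the left inverse $\pi(z_1,\dots,z_n)=uz_1$, and therefore
\[
X'\cong\ker\pi=\ker u\oplus e(r_2)Q\oplus\dots\oplus e(r_n)Q
\]
is standard.

Next, let $m$ be a monomial in the $\alpha_{p,s}$, $s\in\rL(p)$, the
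empty monomial being $e(p)$. Since $m$ is left invertible in
$e(p)Qe(p)$, it follows from \eqref{eq:iso} that
\[
mQ=m\alpha_{p,q}Q\oplus m\beta_{p,q}Q,\qquad
m\beta_{p,q}Q\cong e(q)Q\qquad(q\in\rL(p)).
\]
Applying this once for each factor of $w_p^N$, we obtain
\[
e(p)Q=w_p^NQ\oplus Z,\qquad Z\cong\bigoplus_{q\in\rL(p)}(e(q)Q)^N .
\]
The cokernel of $\varphi$ is the cokernel of the induced map
$Z\to X'$. It is standard, because $X'$ is standard and
$Z\in\mathcal C$ by the induction hypothesis.
\end{proof}

\section{The proof of the main theorem}
\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: Regularity and surjectivity.} Since
$Q=\bigoplus_pe(p)Q$, free modules of finite rank are standard. By
Proposition~\ref{prop:coker}, every finitely presented module is
standard, and hence projective. In particular $Q/aQ$ is projective for
each $a\in Q$. So $aQ$ is generated by an idempotent $ac$, and then
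$aca=a$. Thus $Q$ is von Neumann regular. Finitely generated
projective modules are finitely presented, hence standard, which means
that $\psi$ is surjective.

\emph{Step 2: Injectivity.} Write $a\in M(\PP)$ as a sum of elements
of $\PP$. The defining relations allow us to delete any summand lying
strictly below another one, so
\[
a=\sum_{r\in A}m_r\,r
\]
for some antichain $A\subseteq\PP$ and positive integers $m_r$. By
Proposition~\ref{prop:rep}, $\delta_p(\psi(a))=m_p$ if $p\in A$,
whereas $\delta_p(\psi(a))\in\{0,\infty\}$ if $p\notin A$. Hence
$\psi(a)$ determines $A$ and the integers $m_r$, and so it determines
$a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} P. Ara, \emph{The regular algebra of a poset}, Trans.
Amer. Math. Soc. \textbf{362} (2010), 1505--1546; arXiv:0805.2563.

\bibitem{AraFields} P. Ara, \emph{Leavitt path algebras over a poset
of fields}, arXiv:1906.07179.

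\bibitem{ABCPV} P. Ara, J. Bosa, L. Cantier, E. Pardo and E. Vilalta,
\emph{Super adaptable graphs and the realization problem},
arXiv:2609.21420.

\bibitem{ABP} P. Ara, J. Bosa and E. Pardo, \emph{The realization
problem for finitely generated refinement monoids}, Selecta Math.
(N.S.) \textbf{26} (2020), no. 3; arXiv:1907.03648.

\bibitem{AB} P. Ara and M. Brustenga, \emph{The regular algebra of a
quiver}, J. Algebra \textbf{309} (2007), 207--235.

\bibitem{APW} P. Ara, F. Perera and F. Wehrung, \emph{Finitely
generated antisymmetric graph monoids}, J. Algebra \textbf{320}
(2008), 1963--1982.

\bibitem{AMMS} G. Aranda Pino, D. Mart\'{\i}n Barquero, C.
Mart\'{\i}n Gonz\'alez and M. Siles Molina, \emph{The socle of a
Leavitt path algebra}, J. Pure Appl. Algebra \textbf{212} (2008),
500--509; arXiv:math/0701637.

\bibitem{Brookfield} G. Brookfield, \emph{Cancellation in primely
generated refinement monoids}, Algebra Universalis \textbf{46} (2001),
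343--371.

\bibitem{Goodearl} K. R. Goodearl, \emph{Von Neumann regular rings and
direct sum decomposition problems}, in: Abelian Groups and Modules
(Padova, 1994), Kluwer, Dordrecht, 1995, 249--255.

\bibitem{Jacobson} N. Jacobson, \emph{Some remarks on one-sided
inverses}, Proc. Amer. Math. Soc. \textbf{1} (1950), 352--355.

\bibitem{Pierce} R. S. Pierce, \emph{Countable Boolean algebras}, in:
Handbook of Boolean Algebras, Vol. 3, North-Holland, Amsterdam, 1989,
775--876.

\end{thebibliography}

\end{document}
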